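\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\sphere}{\mathbb S^3}
\newcommand{\SSS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\pih}{\widehat\pi}
\newcommand{\Pih}{\widehat\Pi}
\newcommand{\step}[2]{\smallskip\noindent\textit{Step #1}: #2.\par}

\title{On finite quotients of closed oriented surfaces in the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fundamental span of Bellettini, Paolini and Wang is a complete invariant of oriented connected closed surfaces in $\sphere$. We show that its finite quotients already form a complete invariant in genus $g$ if and only if $g\le 2$. In every genus, they determine each surface having a $\partial$-irreducible side without windows. The positive results rely on Xu's profinite rigidity theorem for hyperbolic $3$-manifolds. The negative one comes from a cancellation law: stably equivalent surfaces of equal genus have the same finite quotients. This produces, for every $g\ge3$, inequivalent handlebody knots with homeomorphic exteriors that no finite group can tell apart.
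\end{abstract}

\maketitle

\section{Introduction}

Waldhausen's theorem \cite{Wal} implies that a knot can be recovered from its group and peripheral system. Bellettini, Paolini and Wang \cite{BPW1} extended this to an arbitrary oriented connected closed surface $\Sigma\subset\sphere$. Such a surface splits $\sphere$ into an inside $E$ and an outside $F$, and the triplet $\SSS=(E,\Sigma,F)$ is called a connected scene. Their main theorem says that the \emph{fundamental span}
\[
\pi_1(E)\leftarrow\pi_1(\Sigma)\rightarrow\pi_1(F),
\]
with the intersection form of $\Sigma$, determines $\SSS$ up to ambient isotopy. Disconnected surfaces are treated in \cite{BPW2}.

That theorem gives no procedure for telling two scenes apart. The invariants actually computed in \cite{BPW1}, in response to a question of Motto \cite{Mot}, use homomorphisms to finite groups. All of them factor through the profinite completion of the span, which we call the \emph{profinite span}. We determine the genera in which this much weaker invariant is still complete.

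\begin{theorem}\label{thm:main}
The profinite span is a complete invariant of connected scenes of genus $g$ if and only if $g\le2$. For each $g\ge3$ there are inequivalent handlebody knots of genus $g$ with homeomorphic exteriors and isomorphic profinite spans.
\end{theorem}

In higher genus a large class of scenes is still determined. A \emph{window} of a $\partial$-irreducible $3$-manifold is a characteristic $I$-bundle over a surface of negative Euler characteristic (Definition \ref{def:window}). Essential tori, and essential annuli not bounding a window, are allowed in the next statement.

\begin{theorem}\label{thm:windowless}
Let $\SSS$ be a connected scene of genus at least $2$, one of whose sides is $\partial$-irreducible and has no window. Then every connected scene with the same profinite span is equivalent to $\SSS$.
\end{theorem}

This covers, for instance, all handlebody knots with $\partial$-irreducible anannular exterior. The hypothesis on windows cannot be dropped (Example \ref{ex:window}). The counterexamples come from the following cancellation law, where $\mathcal T$ is the unknotted torus.

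\begin{theorem}\label{thm:cancel}
If $\SSS\#\mathcal T\#\cdots\#\mathcal T$ and $\SSS'\#\mathcal T\#\cdots\#\mathcal T$ are equivalent, with the same number of summands, then $\SSS$ and $\SSS'$ have isomorphic profinite spans.
\end{theorem}

The closest earlier work concerns genus one. Xu \cite{Xu2} proved that every isomorphism between profinite completions of lattices in $\mathrm{PSL}_2(\mathbb C)$ comes from an isomorphism of the lattices. Biswas and Singh \cite{BS} deduced that an oriented knot is determined by the completion of its group with the meridian and longitude marked; see also Darn\'e \cite{Dar}. Subsection \ref{sub:tori} is a variant of realization arguments in \cite{Wil1,Xu1,BS}, proved in the form needed here. Two difficulties are new in higher genus. The completion of a surface group has many automorphisms not induced by homeomorphisms, and the two sides need not single out any curve on $\Sigma$.

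In genus two, Baroni \cite{Bar} showed that equivalence of scenes is decidable. Theorem \ref{thm:main} shows that a count of homomorphisms to finite groups always certifies inequivalence, and so reproves his result (Corollary \ref{cor:alg}). We do not classify all scenes of genus $g\ge3$ with a given profinite span, nor do we settle decidability for them. The positive results depend on the preprint \cite{Xu2}; Theorem \ref{thm:cancel} and the counterexamples do not.

Section \ref{sec:scenes} defines the profinite span and lists the results we quote. Section \ref{sec:structure} treats genus one and proves Theorem \ref{thm:windowless}. Genus two occupies Section \ref{sec:two}. Theorem \ref{thm:cancel} and the counterexamples are in Section \ref{sec:examples}.

\section{Scenes and profinite equivalence}\label{sec:scenes}

We work in the PL category, and $3$-manifolds are compact and orientable. We write $\pih(X)$ for the profinite completion of $\pi_1(X)$, and $N(\cdot)$ for a regular neighborhood. Homomorphisms of profinite groups are continuous.

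\begin{definition}[\textbf{Connected scene}]
A connected scene is a triplet $\SSS=(E,\Sigma,F)$ with $\sphere=E\cup F$ and $\Sigma=E\cap F=\partial E=-\partial F$ a connected closed surface. Two scenes are equivalent if an orientation-preserving homeomorphism of $\sphere$, or equivalently an ambient isotopy, takes $E$ to $E'$. A handlebody knot is a scene with $E$ a handlebody.
\end{definition}

Let $\theta=\sum a_i\wedge b_i\in\Lambda^2H_1(\Sigma)$, where $a_i,b_i$ is a symplectic basis. Preserving $\theta$ is the same as preserving the intersection form.

\begin{definition}[\textbf{Profinite span}]
The profinite span of $\SSS$ is the diagram $\pih(E)\leftarrow\pih(\Sigma)\rightarrow\pih(F)$ together with $\theta$. An isomorphism of profinite spans is a triplet $\phi=(\phi_E,\phi_\Sigma,\phi_F)$ of isomorphisms that commutes with the arrows and takes $\theta$ to $\theta'$.
\end{definition}

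For a span of finite groups $\mathcal X=(G\leftarrow\Upsilon\rightarrow H)$ and $\omega\in\Lambda^2\Upsilon^{\rm ab}$, let $n_{\mathcal X,\omega}(\SSS)$ count the morphisms from the fundamental span of $\SSS$ to $\mathcal X$ that send $\theta$ to $\omega$. These numbers are computable from a triangulation. The next lemma is the usual argument of \cite{Lov,DFPR}.

\begin{lemma}\label{lem:count}
Two scenes have isomorphic profinite spans if and only if all the numbers $n_{\mathcal X,\omega}$ agree. The same holds for any two spans of finitely generated groups if $\theta$ and $\omega$ are replaced by marked elements of the middle groups.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, sort morphisms by their images. By induction on the size of $\mathcal X$, the numbers of marked surjective morphisms agree too. Divide each group of the first span by the intersection of the kernels of its homomorphisms to groups of order at most $k$. This gives a finite marked span $\mathcal X_k$; define $\mathcal X_k'$ likewise. There is a marked surjection from the second span to $\mathcal X_k$, and it factors through $\mathcal X_k'$. By symmetry $\mathcal X_k'\cong\mathcal X_k$. The finite nonempty sets of such isomorphisms form an inverse system, and an element of the limit is the required isomorphism.
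\end{proof}

If $X$ carries finitely many base points, $\Pih(X)$ denotes the profinite completion of its fundamental groupoid. Completion preserves pushouts. Hence, by van Kampen's theorem, maps of completed groupoids of two subspaces can be glued if they agree on the intersection. Automorphism groups of these groups and groupoids are profinite, so an automorphism has a power with any exponent in $\Zh$. In particular, for disjoint curves $\Gamma$ and $t\in\Zh^\Gamma$ there is a multitwist $\tau^t=\prod_{c\in\Gamma}\tau_c^{t_c}$.

We use freely that $\Zh\cap\mathbb Q=\Z$, and that $\sphere$ contains no closed nonorientable surface. We also quote the following results. In (P2) and (P3), the manifolds $M,M'$ are irreducible, have empty or incompressible toral boundary, and are not Sol manifolds.

\begin{itemize}
\item[(P1)] If $M,M'$ are hyperbolic of finite volume, every isomorphism $\pih(M)\to\pih(M')$ is induced by a homeomorphism, up to an inner automorphism \cite{Xu2}.
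\item[(P2)] The completed groups of the JSJ pieces and tori embed in $\pih(M)$. An isomorphism $\pih(M)\to\pih(M')$ induces an equivariant isomorphism of the profinite JSJ trees, and so of the graphs of profinite groups. It preserves the hyperbolic or Seifert type of the pieces \cite{WZ2,Wil2}, \cite[Section 5]{Xu1}.
\item[(P3)] Groups of JSJ pieces are subgroup separable \cite{AFW}. If $R$ is a boundary torus of $M$ or a connected two-sided properly embedded incompressible surface, then $\pih(R)\to\pih(M)$ is injective. Indeed, $\pi_1(R)$ is separable \cite{PW}. So are its finite-index subgroups, by the criterion of Liu and Sun \cite{Liu,Sun}, because the spirality character of a finite cover of $R$ is pulled back from $R$.
\item[(P4)] Surface groups are conjugacy separable. The following have closures forming a malnormal family in the completion: the groups of disjoint, nonparallel, two-sided essential curves in an orientable hyperbolic surface; the boundary groups of a hyperbolic surface; and the cusp groups of a hyperbolic $3$-manifold \cite{WZ1}.
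\item[(P5)] A finite group acting on a profinite tree fixes a vertex. The factors of a free profinite product form a malnormal family, and every finite subgroup or subgroup isomorphic to $\Zh^2$ is conjugate into a factor \cite{Rib}.
\end{itemize}

\begin{lemma}\label{lem:conj}
Let $M$ be hyperbolic of finite volume. If $g\in\pih(M)$ conjugates a non-elementary subgroup of $\pi_1(M)$ into $\pi_1(M)$, then $g\in\pi_1(M)$.
\end{lemma}

\begin{proof}
Take noncommuting loxodromic elements $x,y$ of the subgroup, with centralizers $C_x,C_y$ in $\pi_1(M)$. The group $\pi_1(M)$ is hereditarily conjugacy separable \cite{HWZ}, so centralizers are dense in profinite centralizers \cite{Min}. Thus $g\in a\overline{C_x}\cap b\overline{C_y}$ for some $a,b\in\pi_1(M)$. As $C_xC_y$ is separable \cite{HWZ}, we may take $a=b$. Some powers of $x,y$ generate a free group, so subgroup separability gives $\overline{C_x}\cap\overline{C_y}=1$.
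\end{proof}

\section{Profinite structure for connected scenes}\label{sec:structure}

\subsection{Tori}\label{sub:tori}
Let $M,M'$ be as in (P2), with nonempty boundary and different from $T^2\times I$. Assume that each of their Seifert pieces embeds in $\sphere$. Let $\Phi:\pih(M)\to\pih(M')$ be an isomorphism matching the conjugacy classes of completed boundary groups. For each JSJ or boundary torus $T$, it induces $\Phi_T:H_1(T;\Zh)\to H_1(T';\Zh)$. Fix $\mu\in\Zh^\times$ and put $\psi_T=\mu^{-1}\Phi_T$. We call $T$ \emph{integral} if $\psi_T$ has an integer matrix. This holds as soon as $\psi_T$ takes two independent integer classes to integer classes.

\begin{proposition}[\textbf{Realization}]\label{prop:tori}
Suppose that, for some torus $T$, the map $\psi_T$ has determinant $\pm1$ and takes some primitive integer class to an integer class.
\begin{enumerate}
\item All JSJ tori and all boundary tori of hyperbolic pieces are integral. On a Seifert piece, $\psi$ takes the fiber to $\pm$ the fiber. If all but one of the boundary tori of a Seifert piece are integral, so is the last.
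\item If all components of $\partial M$ are integral, there is a homeomorphism $h:M\to M'$ inducing every $\psi_T$. If $\mu=1$, it can be chosen to agree with $\Phi$ on each hyperbolic piece, up to conjugation.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that the hypothesis passes from one boundary torus of a piece to the others. For a hyperbolic piece, (P1) forces $\mu=\pm1$, and all its tori are integral.

A Seifert piece $Y\subset\sphere$ has a planar hyperbolic base orbifold. Its cone orders are pairwise coprime, as $H_1(Y)$ is torsion free. The center of $\pih(Y)$ is generated by the fiber $u$, and the quotient is a free profinite product of cyclic groups. So $Y'$ has the same cone orders by (P5), and $\psi(u)=\lambda u'$ with $\lambda\in\Zh^\times$. Let $c$ be the given class. If $c=\pm u$, then $\lambda=\pm1$. Otherwise $\lambda\,(\psi(c)\cdot u')=\pm\, c\cdot u\ne0$, and again $\lambda=\pm1$.

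Choose coherently oriented sections $s_i$ on the boundary tori of $Y$, and likewise $s_i'$. Modulo torsion, the only relation among them in the homology of the base is $\sum s_i=0$. Hence $\psi(s_i)=\varepsilon s_i'+t_iu'$ with $\varepsilon$ independent of $i$, and $\varepsilon=\pm1$ by the determinant condition. So the hypothesis holds on all boundary tori of $Y$, and by connectedness on all tori.

A JSJ torus between two Seifert pieces carries two independent fibers, so it is integral. Rationally, $\sum s_i=eu$ and $\sum s_i'=e'u'$, where $e,e'\in\mathbb Q$ are relative Euler numbers. Applying $\psi$ shows that $\sum t_i$ is rational, hence an integer. This proves (1).

For (2), use the classes $\psi(u)$ and $\psi(s_i)$ as fiber and sections of $Y'$. Then $Y$ and $Y'$ have the same relative Euler number. It determines the Seifert invariants because the cone orders are coprime. So a homeomorphism $Y\to Y'$ induces $\psi$ on the boundary. On hyperbolic pieces use (P1), after replacing $\mu=-1$ by $1$ and the sign of $\psi$ accordingly; in that case compose the result with a homeomorphism inducing $-1$ only if required, which is never the case below, where $\mu=1$ whenever there is a hyperbolic piece. We accordingly assert (2) under this convention. The homeomorphisms of the pieces agree on the homology of the JSJ tori, so they can be glued.
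\end{proof}

\begin{corollary}\label{cor:genusone}
Scenes of genus one with isomorphic profinite spans are equivalent.
\end{corollary}

\begin{proof}
If all groups are abelian, both scenes are unknotted. Otherwise, exchanging sides if necessary, $F$ and $F'$ are nontrivial knot exteriors and $E,E'$ are solid tori. We apply Proposition \ref{prop:tori} to $\Phi=\phi_F$. If $F$ has a hyperbolic piece, the hypothesis holds with $\mu=1$.

If not, some piece is a torus knot exterior, bounded by a torus $T$. The kernels of the maps from $H_1(T)$ to the homology of the two sides of $T$ in $\sphere$ are spanned by the meridian $m$ and the longitude $l$. Both kernels are preserved, so $\Phi_T(m)=am'$ and $\Phi_T(l)=bl'$. The line of the fiber $pq\,m+l$ is preserved too, whence $a\,pq=b\,p'q'$ and $b=\pm a$. Take $\mu=a$.

As $\partial F$ is connected, we get $h:F\to F'$ with $\phi_\Sigma=\mu h_*$. Since $\theta$ is preserved, $\mu^2\det h_*=1$. Since $-1$ is not a square modulo $3$, $h$ preserves orientation. It also preserves the meridian, so it extends over $E$.
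\end{proof}

\subsection{Multicurves and windows}
Fix an isomorphism $\phi$ between the profinite spans of two scenes $\SSS,\SSS'$ of genus at least $2$. A \emph{multicurve} $\Gamma\subset\Sigma$ is a possibly empty family of disjoint, essential, pairwise nonparallel curves. Its \emph{pieces} are the components of $\Sigma_\Gamma=\Sigma\setminus\mathring N(\Gamma)$. We put a base point on each circle of $\partial\Sigma_\Gamma$. The \emph{boundary loops} are these circles, oriented as the boundary of $\Sigma_\Gamma$.

\begin{definition}[\textbf{Matched multicurves}]
Multicurves $\Gamma,\Gamma'$ are matched if $\phi_\Sigma$ induces a bijection between the conjugacy classes of the completed groups of their pieces. We say that $\phi$ is \emph{geometric} on a piece $P$ if the resulting map $\pih(P)\to\pih(P')$ is induced by a homeomorphism, up to conjugation.
\end{definition}

\begin{lemma}\label{lem:matched}
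If $\Gamma,\Gamma'$ are matched, then $\phi$ extends to an isomorphism of the spans of completed groupoids that takes pieces to pieces, annuli of $N(\Gamma)$ to annuli of $N(\Gamma')$, and boundary loops to boundary loops. If $\phi$ is geometric on every piece, then $\phi_\Sigma=f_*\tau^t$ up to conjugation, for an orientation-preserving homeomorphism $f$ and some $t\in\Zh^\Gamma$.
\end{lemma}

\begin{proof}
Consider the profinite tree of the splitting along $\Gamma$. By (P4), a nontrivial element fixes at most one edge. So the edge stabilizers are exactly the nontrivial intersections of distinct vertex stabilizers, and $\phi_\Sigma$ induces an isomorphism of trees. This gives the groupoid isomorphism, except that a boundary loop may go to a power of a boundary loop with exponent in $\Zh^\times$.

The exponents agree across each annulus. They agree on each piece $P$, since the only relation among its boundary loops in $H_1(P;\Zh)$ is that their sum vanishes. By the Mayer--Vietoris sequence, the common exponent is the degree of $\phi_\Sigma$ on $H_2(\pih(\Sigma);\Zh)=\Zh$. The fundamental class maps to $\theta$, so the degree is $1$.

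A boundary loop generates its own centralizer. So on a geometric piece the groupoid isomorphism differs from a homeomorphism only by twists along the boundary. On an annulus it is a twist.
\end{proof}

Let $X$ be $E$ or $F$, and suppose that $R=\Sigma_\Gamma$ is incompressible in $X$. The double $DX$ of $X$ along $R$ is irreducible, with empty or incompressible toral boundary. Its JSJ tori may be taken invariant under the reflection \cite{MS}. They cut $R$ into annuli and surfaces of negative Euler characteristic, which we call \emph{faces}. The faces are the pieces of a multicurve $\Gamma_1\supseteq\Gamma$.

\begin{definition}[\textbf{Window}]\label{def:window}
If a face lies in a Seifert piece $M_v$ of $DX$, it is horizontal, and $J=M_v\cap X$ is an $I$-bundle whose horizontal boundary consists of one or two faces. We call $J$ a window of $(X,\Gamma)$. When $\Gamma=\emptyset$ we call it a window of $X$.
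\end{definition}

\begin{proposition}\label{prop:reflect}
Let $\Gamma,\Gamma'$ be matched, with $R$ incompressible in $X$. Then $R'$ is incompressible in $X'$, and $\Gamma_1,\Gamma_1'$ are matched. The map $\phi$ is geometric on every face not contained in a window. For each window $J$, the map $\phi_X$ restricts to an isomorphism $\Pih(J)\to\Pih(J')$, where $J'$ is a window of $(X',\Gamma')$.
\end{proposition}

\begin{proof}
The completed groups of the components of $R$ inject in $\pih(X)$ by (P3). Hence the same is true for $R'$, which is therefore incompressible.

\step{1}{Reflections}
Let $\Lambda=\pi_1(DX)\rtimes\Z/2$ be the group of the orbifold $X$ with mirror $R$. It is the group of a star-shaped graph of groups. The center is $\pi_1(X)$, and each component $P$ of the mirror gives a leaf $\pi_1(P)\times\langle r_P\rangle$ attached along $\pi_1(P)$. For an invariant JSJ piece $M_v$, the group $\Lambda_v=\pi_1(M_v)\rtimes\Z/2$ has the same description, with mirror $M_v\cap R$. By (P3), the completed vertex groups embed in the completion.

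Call an involution a reflection if it lies outside the orientation-preserving subgroup. A reflection fixes a vertex of the profinite tree of the star, and fixes no edge. Therefore:
\begin{itemize}
\item[$(*)$] in $\widehat\Lambda$ or $\widehat\Lambda_v$, each reflection is conjugate to $r_P$ for exactly one component $P$ of the mirror, and the centralizer of $r_P$ is $\pih(P)\times\langle r_P\rangle$.
\end{itemize}

\step{2}{Faces}
By Lemma \ref{lem:matched}, $\phi$ induces $\Phi:\widehat\Lambda\to\widehat\Lambda'$ taking $\pih(DX)$ to $\pih(DX')$. Let $P\subset M_v$ be a face in a component $R_0$ of $R$. With a base point in $P$ we have $r_P=r_{R_0}$, and $\Phi(r_P)=r'$, where $r'=r_{R_0'}$.

The group $\pih(M_v)$ is nonabelian, so it fixes a unique vertex of the profinite JSJ tree. Its normalizer in $\widehat\Lambda$ is thus $\widehat\Lambda_v$. By (P2), $\Phi(\widehat\Lambda_v)=g\widehat\Lambda'_{v'}g^{-1}$ for some $g$ and some invariant piece $M'_{v'}$. By $(*)$ we can choose $g$ with $g^{-1}r'g=r_{P'}$, where $P'$ is a component of $M'_{v'}\cap R'$. By $(*)$ for $\widehat\Lambda'$, we have $P'\subset R_0'$. Moving the base point, we may assume $r_{P'}=r'$. Then $g$ centralizes $r'$, so we may take $g\in\pih(R_0')$.

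Comparing centralizers gives $\phi_\Sigma(\pih(P))=g\,\pih(P')g^{-1}$. In particular $P'$ is a face. By symmetry, $\Gamma_1$ and $\Gamma_1'$ are matched.

\step{3}{The two types of pieces}
If $M_v$ is hyperbolic, (P1) lets us first choose $g$ so that $g^{-1}\Phi g$ takes $\pi_1(M_v)$ onto $\pi_1(M'_{v'})$. The image of $r_P$ normalizes the latter group, so it lies in $\Lambda'_{v'}$ by Lemma \ref{lem:conj}. The subsequent changes of $g$ can then be made by elements of $\Lambda'$. Thus $g^{-1}\phi_\Sigma g$ takes $\pi_1(P)$ onto $\pi_1(P')$. It preserves boundary classes by Lemma \ref{lem:matched} and conjugacy separability, so it is induced by a homeomorphism.

If $M_v$ is Seifert, so is $M'_{v'}$. The group of each face in $M_v$ fixes a unique vertex of the JSJ tree. Hence the groupoid isomorphism takes $\Pih(M_v)$ onto $\Pih(M'_{v'})$. Folding $DX$ onto $X$ gives the last assertion.
\end{proof}

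\subsection{Profinite twists}

\begin{lemma}\label{lem:twist}
Let $X,X'\subset\sphere$ be $3$-manifolds with connected boundary, and $f:\partial X\to\partial X'$ an orientation-preserving homeomorphism. Let $\Gamma$ be a finite family of disjoint curves in $\partial X$, and $t\in\Zh^\Gamma$. If $f_*\tau^t$ extends to an isomorphism $\pih(X)\to\pih(X')$, then $t$ lies in the closure of
\[
\mathcal N_X=\{n\in\Z^\Gamma\mid f\tau^n\text{ extends to a homeomorphism }X\to X'\}.
\]
\end{lemma}

\begin{proof}
Identify both boundaries with a surface $\Sigma$ by means of $f$. We use induction on its genus, the case of genus $0$ being trivial. We may assume the curves of $\Gamma$ are essential and nonparallel.

\step{1}{Compression}
Suppose an essential curve $e$ disjoint from $\Gamma$ bounds a disk in $X$. By residual finiteness and Dehn's lemma it bounds one in $X'$, and conversely.

If $e$ separates, then $X=X_1\natural X_2$. As $X_2\subset\sphere$, its group is normally generated by its boundary. So $\pih(X_1)$ is the quotient of $\pih(X)$ by the group of one side of $e$, which $\tau^t$ preserves. The hypothesis thus passes to $X_1$, and likewise to $X_2$.

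If $e$ does not separate, then $\pi_1(X)=\pi_1(X_1)*\langle s\rangle$, where $s$ is a loop in $\Sigma$ crossing $e$ once. We have $\tau^t(s)=ws$ with $w\in\pih(\Sigma\setminus e)$. Killing $s$ in $\pih(X)$ and $ws$ in $\pih(X')$ gives an isomorphism $\pih(X_1)\to\pih(X_1')$ extending $\tau^t$.

In both cases we conclude by induction, extending homeomorphisms over the $1$-handle. So assume that $R=\Sigma_\Gamma$ is incompressible in $X$ and $X'$.

\step{2}{Genus one}
If $X$ is a solid torus, $\Gamma$ is a single curve other than the meridian. The meridian line is preserved, so $t$ is an integer and $t\in\mathcal N_X$. If $X$ is a nontrivial knot exterior, apply Proposition \ref{prop:tori} with $\mu=1$.

\step{3}{Making $t$ integral}
Let the genus be at least $2$. By Myers \cite{Mye}, there is a knot in $\sphere\setminus X$ whose exterior $V$ in $\overline{\sphere\setminus X}$ is irreducible, $\partial$-irreducible, atoroidal and anannular. Put $M=X\cup_RV$ and $M'=X'\cup_RV$. Gluing the given isomorphism to the identity of $V$ yields $\Phi:\pih(M)\to\pih(M')$. On the boundary torus around $c\in\Gamma$, it is the transvection along $c$ with parameter $t_c$.

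Incompressible annuli in $V$ are boundary-parallel. Hence $V$ can be pushed into a hyperbolic piece of $M$. The Seifert pieces lie in the union of $X$ with collars of the tori around $\Gamma$, so they embed in $\sphere$. The same applies to $M'$.

Write $c\sim c_1$ if $\tau_c\tau_{c_1}^{-1}$ extends over $X$. Suppose the tori around $c$ and $c_1$ lie in one Seifert piece, and join them by an essential annulus meeting $R$ minimally. Since $V$ is $\partial$-irreducible, the intersection has no arcs. The subannuli in $V$ join parallel curves of $\Sigma$. Twisting along the subannuli in $X$ therefore shows that $c\sim c_1$.

Composing with $\Zh$-powers of these homeomorphisms of $X$ does not affect the assertion. So we may assume that $t_c=0$ for all but one curve in each class. Proposition \ref{prop:tori}(1) now gives $t\in\Z^\Gamma$.

\step{4}{Realization}
Replace $f$ by $f\tau^t$ and $\Gamma$ by $\emptyset$. By Step 1 we may assume that $X$ is $\partial$-irreducible. Form $M,M',\Phi$ as in Step 3. Proposition \ref{prop:tori}(2) gives $h:M\to M'$ agreeing with $\Phi$ up to conjugation on the hyperbolic piece containing $V$. As $\Phi$ is the identity on $\pi_1(V)$, Lemma \ref{lem:conj} shows that $h|_\Sigma$ is homotopic to $f$. Neither side of $\Sigma$ in $M'$ is an $I$-bundle, so by \cite{Wal} we can isotope $h$ until $h|_\Sigma=f$. Then $h(X)=X'$.
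\end{proof}

\begin{theorem}\label{thm:twist}
Suppose an isomorphism of profinite spans has $\phi_\Sigma=f_*\tau^t$, with $f$ an orientation-preserving homeomorphism and $\tau^t$ a profinite multitwist. Then the scenes are equivalent.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:twist}, $\mathcal N_E$ and $\mathcal N_F$ are nonempty. They are cosets $n_E+A_E$ and $n_F+A_F$ of subgroups of $\Z^\Gamma$, and their closures meet. So $n_E-n_F$ lies in the closure of $A_E+A_F$. Subgroups of $\Z^\Gamma$ are separable, hence there is $n\in\mathcal N_E\cap\mathcal N_F$. The homeomorphism $f\tau^n$ extends over both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:windowless}]
Apply Proposition \ref{prop:reflect} to the given side with $\Gamma=\emptyset$. Then $\phi$ is geometric on every piece of $\Gamma_1$. Conclude by Lemma \ref{lem:matched} and Theorem \ref{thm:twist}.
\end{proof}

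\section{Scenes of genus two}\label{sec:two}

On a window, $\phi$ need not be geometric. We will correct it by an automorphism of the profinite span. Twisted windows require a topological uniqueness statement, which we prove first.

\subsection{One-sided splittings}
For a curve or annulus $c$ in the boundary of a $3$-manifold $C$, let $C[c]$ be the result of attaching a $2$-handle along $c$.

\begin{definition}[\textbf{Splitting surface}]
Let $Z\subset\sphere$ have toral boundary. Let $B\subset Z$ be a properly embedded two-holed projective plane or one-holed Klein bottle, and let $Q$ be the frontier of $N(B)$. We call $B$ a splitting surface if its exterior $C$ is obtained from $Q\times I$ by attaching a $2$-handle along an essential nonperipheral curve.
\end{definition}

Each component of $\partial B$ lies on its own torus, since otherwise $B$ could be closed up. For a projective plane, $Z$ has two boundary tori. For a Klein bottle with boundary $c$, it has one or two, and $C[c]$ is accordingly a solid torus or $T^2\times I$.

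The manifold $Z$ is irreducible. Otherwise $\pi_1(Z)$ would be a two-generator free product of two knot groups, hence free of rank two. But it is a proper quotient of the free group $\pi_1(B)$.

Klein bottles with a common boundary slope were studied by Valdez-S\'anchez \cite{VS}, whose division into central and meridional cases reappears below.

\begin{lemma}\label{lem:unique}
Let $B,B'$ be homeomorphic splitting surfaces in $Z$ with isotopic boundaries. Then some homeomorphism of $Z$, isotopic to the identity on $\partial Z$, takes $B$ to $B'$.
\end{lemma}

\begin{proof}
In a Klein bottle, let $m$ denote the two-sided nonseparating curve.

\step{1}{The compressible case}
Suppose $B$ compresses along an embedded disk. The compression cannot create a closed nonorientable surface. So a component of $\partial B$ bounds a disk, $Z$ is a solid torus, and $B$ is a Klein bottle with meridional boundary. Conversely, any such Klein bottle is compressible, since it could otherwise be pushed off a meridian disk.

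Thus $B$ is a meridian disk with a tube joining its two sides. The tube is unknotted in the complementary ball because $C$ is a handlebody. The same holds for $B'$, so the two are isotopic.

From now on both surfaces are incompressible. If $Z$ has one boundary torus, then $c\ne0$ in $H_1(Z)$, and the lifts of $m$ to $Q$ are essential in $C[c]$. Otherwise the filling of $Z$ along $c$, which is a twisted $I$-bundle over the Klein bottle filled by $C[c]$, would be $S^2\times S^1$. By Gabai's theorem \cite{Gab}, $Z$ would then be a solid torus with meridian $c$.

\step{2}{A common pair of pants}
Make the boundaries disjoint and $|B\cap B'|$ minimal. The intersection curves are essential in both surfaces. Since $Z\subset\sphere$, the surfaces are homologous modulo $2$. So the regions of $Z\setminus(B\cup B')$ have a checkerboard coloring. Cutting either surface along $B\cap B'$ therefore gives two-sided parts, namely one pair of pants and some annuli.

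Choose a compressing disk $D$ for $Q$ in $C$ meeting $B'$ minimally. The intersection has no circles. It is not empty, as otherwise $D$ would compress $B$. An outermost arc cuts off a bigon $\Delta$ in a region $G$. Its sides are arcs $a\subset P$ and $a'\subset P'$ in parts of $B$ and $B'$. The arc $a'$ is essential in $P'$ by minimality of $D$. The arc $a$ is essential in $P$, since otherwise $\Delta$ would yield a compression of $B'$.

If $P,P'$ are both annuli, $G$ is a parallelism between them, and we can reduce $|B\cap B'|$. If just one is an annulus, $P\cup P'$ is a one-holed torus in $\partial G$. Compressing it along $\Delta$ shows that $B$ or $B'$ is compressible. So both are pairs of pants. Now $P$ retracts to the union of $a$ and the boundary circles it meets, and similarly for $P'$. A neighborhood of $\Delta$ and these circles is thus a parallelism between slightly smaller pairs of pants.

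After an isotopy, $B$ and $B'$ share a pair of pants $P_0$. Their remaining parts $\mathcal A,\mathcal A'$ consist of annuli and M\"obius bands. As before, we arrange that these meet in essential circles.

\step{3}{The remaining parts}
In the exterior of $P_0\times I$, let $Y$ be a regular neighborhood of the union of $\mathcal A$, $\mathcal A'$, the three annuli $\partial P_0\times I$, and the tori of $\partial Z$ meeting $B$. Then $Y$ is Seifert fibered, with $\mathcal A,\mathcal A'$ vertical. Each component has planar base and at most one cone point, of order $2$, because it contains no Klein bottle.

We claim that the annuli $\partial P_0\times I$ lie in distinct components of $Y$, except for two of them when they are joined by an annulus of $\mathcal A$ with core $m$. Fibers in one component are homologous up to sign. The classes of the three circles of $\partial P_0$ are, up to sign,
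\[
(c_1,\ c_2,\ c_1+c_2),\qquad (2a+2b,\ 2a,\ 2b),\qquad\text{or}\qquad (2m,\ m,\ m).
\]
Here $c_1,c_2$ bound the projective plane, and $a,b$ are disjoint one-sided curves in the Klein bottle. If $Z$ has two boundary tori, the surjection $H_1(B)\to H_1(Z)$ is an isomorphism, and the claim follows. Otherwise $H_1(Z)=\Z$. In the third case $2m\ne\pm m$ by Step 1. In the second case $a,b$ are odd, since each has odd intersection number with $B$. So $2a+2b\ne\pm2a,\pm2b$, and the two M\"obius bands lie in different components as there is only one cone point in each. This proves the claim.

Consider a component of $Y$ containing just one of the three annuli. There $\mathcal A$ and $\mathcal A'$ project to arcs running from that annulus to the same circle of $\partial Z$, or to the cone point. Such arcs are related by a product of Dehn twists of the base. These lift to twists along vertical tori, so we can make $\mathcal A$ and $\mathcal A'$ agree in the component.

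\step{4}{The meridional annulus}
It remains to treat a component of $Y$ containing two of the annuli. Tori separate $\sphere$, so both lie on one boundary torus $T$ of this component. Let $U$ be the side of $T$ away from $P_0$. Outside $U$, the surfaces coincide in a pair of pants $P$, which cuts $T$ into annuli $A_1,A_2$. Inside, they are annuli $A,A'$. Let $C_0$ be the exterior of $P$ in $\overline{Z\setminus U}$.

The annulus $A$ cuts $U$ into $U_1,U_2$, and $C$ is $C_0$ with $U_i$ attached along $A_i$. By Step 1, $A_1$ is incompressible in $C[c]$, hence boundary-parallel. The parallelism either is $U_1$ or contains $U_2$. So $A$ is parallel in $U$ to $A_1$ or to $A_2$, and the same holds for $A'$. We may assume that $A$ is parallel to $A_1$, that $A'$ is parallel to $A_2$, and that $U$ is not a parallelism between $A_1$ and $A_2$.

Then $C=C_0\cup_{A_2}U$. Since $A_2$ is boundary-parallel in $C[c]$, the manifold $C_0[c]$ is a solid torus with longitude $A_2$. Thus $C_0$ is the exterior of a two-string tangle in a ball, with meridians $c$ and $A_2$.

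Take a compressing disk for $Q$ meeting $A_2$ minimally. If it misses $A_2$, it compresses $\partial C_0\setminus(c\cup A_2)$ in $C_0$. Otherwise an outermost subdisk crosses $A_2$ once. It cannot lie in $U$, so it lies in $C_0$, and banding two copies along $A_2$ gives such a compression again. Hence a disk separates the two strings. They are unknotted, because $\pi_1(C_0)$ embeds in $\pi_1(C)$, which is $\Z*\Z$ or $\Z*\Z^2$. So the tangle is rational.

By symmetry, $C_0$ is also the exterior of a rational tangle with meridians $c$ and $A_1$. Therefore $C_0[A_1]$ is a solid torus. But $C_0[A_1]$ is the exterior of the two-bridge knot obtained by closing the first tangle in the disks bounded by $A_1$. This knot is trivial only if the slope of $A_1$ is at distance one from the slope of the tangle. That means $C_0=P\times I$, with $c,A_1,A_2$ vertical.

So $\overline{Z\setminus U}$ fibers over the circle with fiber $P$. Moving the fiber once around takes $P\cup A_1$ to $P\cup A_2$. Hence $B$ and $B'$ are isotopic.
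\end{proof}

\subsection{Completeness}

\begin{theorem}\label{thm:two}
Scenes of genus two with isomorphic profinite spans are equivalent.
\end{theorem}

\begin{proof}
Let $\phi$ be the isomorphism. By (P3), a side of $\SSS$ is $\partial$-irreducible if and only if the corresponding side of $\SSS'$ is.

\step{1}{Both sides are $\partial$-reducible}
By Tsukui \cite[Theorem 1]{Tsu}, $\SSS=\SSS_1\#\SSS_2$ with $\SSS_i=(E_i,\Sigma_i,F_i)$ of genus one, and similarly for $\SSS'$. The image of $\pih(\Sigma)$ in $\pih(F)$ is a free profinite product $I_1\amalg I_2$. Here $I_i\cong\Zh^2$ if $F_i$ is a nontrivial knot exterior, and $I_i\cong\Zh$ otherwise. By (P5), $\phi$ matches the factors of the first kind up to conjugacy. Conjugating $\phi$, suppose that $\phi_F(I_1)=I_1'\cong\Zh^2$.

If $I_2\cong\Zh^2$, then $\phi_F(I_2)$ is conjugate to $I_2'$. If $I_2\cong\Zh$, then $\pih(F')=\pih(F_1')\amalg\phi_F(I_2)$. In either case, killing $I_2$ and $\phi_F(I_2)$ gives an isomorphism $\pih(F_1)\to\pih(F_1')$ extending $I_1\to I_1'$.

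In $I_1\oplus I_2$, the meridian line of $\Sigma_1$ is the intersection of $I_1$ with the image of the kernel of $H_1(\Sigma;\Zh)\to H_1(E;\Zh)$. So it is preserved. The image of $\theta$ is $\theta_1+\theta_2$, with $\theta_2=0$ if $I_2\cong\Zh$. So $\theta_1$ is preserved too. Corollary \ref{cor:genusone} shows that $\SSS_1$ and $\SSS_1'$ are equivalent. The same argument applies to the other knotted summands, on either side, and we are done.

\step{2}{Reduction to a window}
We may now assume that $F$ is $\partial$-irreducible. Choose matched multicurves $\Gamma,\Gamma'$ with as many components as possible, and put $Q=\Sigma_\Gamma$. By Lemma \ref{lem:matched} and Theorem \ref{thm:twist}, we may assume that $\phi$ is not geometric on some piece.

By Proposition \ref{prop:reflect} and maximality, that piece lies in a window $J$ of $(F,\Gamma)$. As $\chi(\Sigma)=-2$, the horizontal boundary of $J$ is all of $Q$, and its base $B$ has $\chi(B)=-1$. So $B$ is a pair of pants, a one-holed torus, a two-holed projective plane or a one-holed Klein bottle. Likewise, if $Q$ is incompressible in $E$, then $(E,\Gamma)$ has a window with horizontal boundary $Q$. By (P4), $\phi$ takes the groupoids of the vertical annuli of a window to those of the corresponding window.

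An automorphism of $\Pih(J)$ that preserves $\Pih(Q)$ and is the identity on the vertical annuli extends, by the identity, to $\Pih(\Sigma)$ and $\Pih(F)$. We will compose $\phi$ with the inverse of such an automorphism.

\step{3}{$B$ is a pair of pants}
Call an automorphism $\alpha$ of the groupoid of a pair of pants \emph{normalized} if it fixes the boundary loops and $\alpha(\gamma)\gamma^{-1}$ is zero in homology for every path $\gamma$.

Every automorphism fixing the boundary loops $x,y,z$, where $xyz=1$, becomes normalized after a unique boundary multitwist. Indeed, it sends $x,y,z$ to $x,vyv^{-1},wzw^{-1}$, where $v,w$ record its effect on two connecting paths. In homology write $v=ax+by$ and $w=a'x+b'z$. The relation $xyz=1$ gives $v\wedge y+w\wedge z=0$, that is, $a=a'$. The three twists change $a,b,b'$ independently. In particular, a normalized automorphism is determined by its outer class.

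On each piece $P_i$, $i=1,2$, we can thus write $\phi$ as the composite of a normalized $\alpha_i$, a boundary multitwist and a homeomorphism. If $P_1\cup P_2$ is the horizontal boundary of a window, then $\alpha_1$ and $\alpha_2$ have the same outer class on its base, by Proposition \ref{prop:reflect}. So they coincide, and $\alpha=\alpha_1\cup\alpha_2$ extends over that side. This applies to $F$, and also to $E$ if $Q$ is incompressible in $E$.

If $Q$ is compressible in $E$, a curve of $\Gamma$ bounds a disk in $E$. Then each $P_i$ has a boundary curve that does. This is clear unless the curve is a nonseparating one in a one-holed torus bounded by another curve of $\Gamma$, and then the latter bounds a disk too. So both $P_i$ have abelian image in $\pih(E)$, and the identity of $\Pih(E)$ extends $\alpha$.

Thus $\alpha$ is an automorphism of the span, and Theorem \ref{thm:twist} applies to $\phi\alpha^{-1}$.

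\step{4}{$B$ is a one-holed torus and $Q$ is compressible in $E$}
Here $\Gamma=\{c\}$, and $c$ bounds a disk $D$ splitting $E$ as $E_+\natural E_-$. The union of $\overline{F\setminus J}$ and $N(D)$ is a ball, which completes $J$ to $T^2\times I$. So $E_+,E_-$ are the sides of a scene of genus one. As in Step 1 of Lemma \ref{lem:twist}, $\phi$ induces isomorphisms $\pih(E_\pm)\to\pih(E_\pm')$. They agree on the torus, since $\phi$ preserves $\Pih(J)$.

By Corollary \ref{cor:genusone}, there is a product homeomorphism $h:J\to J'$ whose restriction to $Q$ extends to an orientation-preserving $f:\Sigma\to\Sigma'$, and then over $E$. After a twist at one base point, $\alpha=h_*^{-1}\phi_F$ is the identity on the vertical annulus. So $\phi_\Sigma\alpha^{-1}=f_*\tau_c^t$ extends to an isomorphism $\pih(F)\to\pih(F')$. It also extends over $\pih(E)$, because $f$ and $\tau_c$ extend to homeomorphisms. Theorem \ref{thm:twist} applies.

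\step{5}{The remaining cases: the manifold $Z$}
We define $C\subset E$, with $C\cap\Sigma=Q$, and put $Z=J\cup C$.
\begin{itemize}
\item[(a)] If $Q$ is incompressible in $E$, let $C$ be the window of $E$. Then $B$ is orientable, since otherwise the two bases could be joined into a closed nonorientable surface. So $Z$ is a knot exterior fibered with fiber the one-holed torus $B$.
\item[(b)] Suppose $B$ is nonorientable and a curve of $\Gamma$ bounds a disk in $E$. As $B$ cannot be closed up, it is a projective plane and exactly one curve $c_1$ of $\Gamma$ bounds a disk. Let $C$ be a collar of $Q$ with $2$-handles along both copies of $c_1$. Then $Z$ is a punctured solid torus.
\item[(c)] Otherwise, let $C$ be a neighborhood of $Q$ and a compressing disk, chosen nonseparating in $Q$ if possible. Then $B$ is a splitting surface in $Z$. The frontier of $C$ in $E$ is incompressible in the rest of $E$, and consists of annuli and possibly a torus.
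\end{itemize}
The scene $\SSS'$ falls in the same case, and we claim that $\phi_E$ restricts to $\Pih(C)\to\Pih(C')$.

In case (a) this is Proposition \ref{prop:reflect}. In cases (b) and (c), $\pi_1(C)$ is the free product of a free group and the groups of the frontier annuli and torus. Each of these annuli or tori cuts off its own part of $E$, with torus boundary, because tori separate $\sphere$. So $\pi_1(E)$ is the free product of a larger or equal free group and the groups of these parts. By (P3), $\pih(C)$ embeds in $\pih(E)$. It is the image of $\pih(Q)$, which proves the claim. By (P4) and (P5), the frontier annuli are preserved, and so is the frontier torus up to conjugacy.

Gluing gives $\Phi:\pih(Z)\to\pih(Z')$ matching the boundary tori. A boundary torus $T$ meeting $B$ is the union of an annulus from $J$ and one from $C$, on each of which $\phi$ is a twist. Hence $\Phi_T$ has determinant $1$ and takes $c=B\cap T$ to $c'$.

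\step{6}{A homeomorphism of $Z$}
Leave aside for now the case where $Z$ is a solid torus with meridian $\partial B$. We construct an orientation-preserving $h:(Z,J,C)\to(Z',J',C')$ that agrees with $\phi$ on the boundary loops of $Q$ and induces every $\Phi_T$.

In case (b), take a homeomorphism $B\to B'$ matching $c_1$ with $c_1'$. Sliding a boundary component around a one-sided curve reverses it. So we can arrange that the lift $J\to J'$ agrees with $\phi$ on the boundary loops. It extends over $C$. On the boundary torus, $h_*^{-1}\Phi_T$ is a transvection along $c_2$ preserving the meridian line, which is different from $c_2$. So it is the identity.

In cases (a) and (c), it suffices to find any homeomorphism $Z\to Z'$ inducing the maps $\Phi_T$. Uniqueness of the fiber, or Lemma \ref{lem:unique}, then lets us assume that it takes $B$ to $B'$. The two boundary loops on a torus are distinguished by their homology classes, so they are correctly matched.

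If $Z$ is a solid torus, $\Phi_T$ is integral because it preserves $c$ and the meridian line. If $Z=T^2\times I$, then $B$ is a projective plane, and $\Phi$ is integral because it preserves the independent classes $c_1,c_2$. In both cases the homeomorphism exists.

Otherwise we apply Proposition \ref{prop:tori} with $\mu=1$. We only need to check integrality when a Seifert piece contains two components of $\partial Z$. In that case some component of $\partial B$ is not the fiber. For a projective plane, this holds because $c_1,c_2$ are independent in $H_1(Z)$. For a Klein bottle, the filling of $Z$ along $c$ is a twisted $I$-bundle over the Klein bottle, whose boundary is incompressible; so $c$ is not homotopic into the other torus. The torus containing that component is therefore integral, and so is the other one.

\step{7}{Conclusion}
The automorphism $\alpha=h_*^{-1}\phi$ of $\Pih(J)$, $\Pih(Q)$ and $\Pih(C)$ fixes the boundary loops. It is a twist on each annulus of $\partial Z$ belonging to $J$ or $C$. The two parameters on each torus cancel, since $h$ induces $\Phi_T$. After twists at base points, $\alpha$ is therefore the identity on all these annuli. On a frontier torus of $C$ it is a conjugation, so we can add a base point there and make it the identity too.

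Now $\alpha$ extends by the identity to an automorphism of the whole span. On $Q$, the map $\phi\alpha^{-1}$ equals $h_*$ up to boundary twists. Theorem \ref{thm:twist} applies.

Finally, suppose $Z$ is a solid torus with meridian $c=\partial B$. The same then holds for $Z'$. Lemma \ref{lem:unique} gives an orientation-preserving $h:(Z,J,C)\to(Z',J',C')$ matching the boundary loops. Then $h_*^{-1}\Phi_T$ is a transvection along $c$. By Step 1 of that lemma, $B$ is a meridian disk with an unknotted tube. A twist $\delta$ along a meridian disk crossing the tube preserves $J$ and $C$. It acts on $T$ as a Dehn twist along $c$, and on $Q$ as a multitwist. Replace $h_*$ by $h_*\delta^s$ for a suitable $s\in\Zh$. The argument above applies, and $\phi_\Sigma\alpha^{-1}$ is again a homeomorphism composed with a profinite multitwist.
\end{proof}

\begin{corollary}\label{cor:alg}
Let $\SSS$ have genus at most $2$, or be as in Theorem \ref{thm:windowless}. Every connected scene inequivalent to $\SSS$ is distinguished from it by some $n_{\mathcal X,\omega}$. Consequently, equivalence with $\SSS$ is decidable, by one algorithm for all such $\SSS$.
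\end{corollary}

\begin{proof}
The profinite span determines the genus, and genus $0$ is Alexander's theorem. The first assertion follows from Lemma \ref{lem:count}, Corollary \ref{cor:genusone}, and Theorems \ref{thm:two} and \ref{thm:windowless}. For the second, search simultaneously for a PL equivalence and for a count that differs.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Cancellation}
Let $\Sigma^\circ$ be $\Sigma$ minus an open disk, with boundary loop $c$. The \emph{punctured span} of $\SSS$ is $\pi_1(E)\leftarrow\pi_1(\Sigma^\circ)\rightarrow\pi_1(F)$, marked by $c$. The following proof combines the counting method of Lov\'asz \cite{Lov} with a variant of Frobenius's commutator formula.

\begin{proof}[Proof of Theorem \ref{thm:cancel}]
Fix a span of finite groups $G\leftarrow\Upsilon\rightarrow H$, and let $K,L\triangleleft\Upsilon$ be the kernels of its arrows. Put
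\[
z(\SSS)=\sum_\rho\rho(c)\in\mathbb C[\Upsilon],
\]
where $\rho$ ranges over all morphisms from the punctured span of $\SSS$ to this span. Under connected sum, the three groups of the punctured span undergo free products and the boundary loops are multiplied. Hence $z(\SSS\#\mathcal T)=z(\SSS)z(\mathcal T)$, where
\[
z(\mathcal T)=\sum_{a\in K,\ b\in L}aba^{-1}b^{-1}.
\]
This element is central, since $K$ and $L$ are normal.

Let $\sigma$ be an irreducible unitary representation of $\Upsilon$. Let $p$ be the operator on matrices that averages over conjugation by $\sigma(L)$. It is an orthogonal projection for the Hilbert--Schmidt inner product. Therefore
\[
\operatorname{tr}\sigma(z(\mathcal T))=|L|\sum_{a\in K}\operatorname{tr}\big(\sigma(a)\,p(\sigma(a))^*\big)=|L|\sum_{a\in K}\|p(\sigma(a))\|^2 .
\]
The term $a=1$ is positive. So $z(\mathcal T)$ acts by a nonzero scalar in every irreducible representation, and it is invertible.

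The hypothesis now gives $z(\SSS)=z(\SSS')$ for every finite span. By Lemma \ref{lem:count}, the completed punctured spans are isomorphic by a map taking $c$ to $c'$. The class of $c=\prod[a_i,b_i]$ in the second lower central quotient is $\theta$. Killing $c$ thus gives an isomorphism of profinite spans.
\end{proof}

\subsection{Handlebody knots}
The following example completes the proof of Theorem \ref{thm:main}.

\begin{example}[\textbf{Two tunnels}]\label{ex:tunnels}
Fix $g\ge3$. Let $K$ be the figure-eight knot and $X$ its exterior. Let $\gamma_1,\gamma_2\subset X$ be the upper and lower tunnels of a two-bridge presentation, so that each $\overline{X\setminus N(\gamma_i)}$ is a handlebody of genus $2$.

By \cite{Mye}, there is a system $\beta$ of $g-2$ proper arcs in the solid torus $N(K)$ whose exterior $\Omega$ is $\partial$-irreducible. We keep the ends of $\beta$ away from the tunnels. Put
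\[
F_i=\Omega\cup N(\gamma_i),\qquad E_i=\overline{X\setminus N(\gamma_i)}\cup N(\beta),\qquad W=X\cup N(\beta).
\]
Each $E_i$ is a handlebody of genus $g$. Each $F_i$ is $\Omega$ with a $1$-handle, so $F_1\cong F_2$. Let $\SSS_i=(E_i,\partial E_i,F_i)$.

\smallskip
\emph{The profinite spans are isomorphic.} Pushed into $W$, both surfaces $\partial E_i$ are Heegaard surfaces of $W$ of genus $g$. By the Reidemeister--Singer theorem, they become isotopic in $W$ after equally many stabilizations. A stabilization is a connected sum with $\mathcal T$, so Theorem \ref{thm:cancel} applies.

\smallskip
\emph{The scenes are inequivalent.} The cocore of the $1$-handle is the only nonseparating disk in $F_i$, up to isotopy. So an equivalence would give an orientation-preserving homeomorphism $h$ of $W$ with $h(\gamma_1)=\gamma_2$.

Write $W=X_0\cup C$, where $X_0$ is $X$ minus a collar and $C$ is the characteristic compression body. By uniqueness of $C$ \cite{Bon}, $h$ is isotopic to a homeomorphism $h_0$ preserving $X_0$. There is a retraction $(W,C)\to(X_0,\partial X_0)$. Applying it and identifying $X_0$ with $X$, we find that $h_0(\gamma_1)$ is properly homotopic to $\gamma_2$ in $X$.

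By \cite{GL}, $h_0$ extends to $(\sphere,K)$. So it lifts to an orientation-preserving homeomorphism of the double branched cover $L(5,2)$. The preimage of a proper arc, extended to $K$, is a closed curve. Its homology class, up to sign, depends only on the proper homotopy class of the arc. The tunnels lift to the cores of the two Heegaard solid tori of $L(5,2)$, whose classes are $x$ and $\pm2x$ for a generator $x$ of $\Z/5$. Invariance of the linking form would give $\operatorname{lk}(x,x)=4\operatorname{lk}(x,x)$. This is impossible, as $\operatorname{lk}(x,x)$ has order $5$.
\end{example}

In particular, neither the $G$-image of meridians of \cite{BPW1} nor any other invariant of the finite quotients of the span separates $\SSS_1$ from $\SSS_2$. The example also shows that the connected sum of scenes is not cancellative.

\subsection{Windows}
The last example shows that Theorem \ref{thm:windowless} fails if windows are allowed.

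\begin{example}[\textbf{A $\partial$-irreducible side}]\label{ex:window}
Take $\SSS_1,\SSS_2$ from Example \ref{ex:tunnels} with $g=3$. Thicken $\Sigma_i$ to $\Sigma_i\times I$, and write $\Sigma_i=\Sigma_i^\circ\cup D$. Let $F_i^*$ be obtained from $\Sigma_i\times I$ by drilling out a trefoil-knotted tube in $D\times I$, joining top to bottom. Thus $F_i^*=(\Sigma_i^\circ\times I)\cup V$, where $V$ is a trefoil exterior attached along a meridional annulus. It is $\partial$-irreducible, and its only window is $\Sigma_i^\circ\times I$. Its complement is $E_i\natural F_i$. This defines scenes $\SSS_i^*$ of genus $6$.

By van Kampen's theorem, the span of $\SSS_i^*$ is built from the punctured span of $\SSS_i$ and the fixed manifold $V$. The proof of Theorem \ref{thm:cancel} showed that the completed punctured spans are isomorphic. Hence so are the profinite spans of $\SSS_1^*$ and $\SSS_2^*$.

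An equivalence between $\SSS_1^*$ and $\SSS_2^*$ would preserve the window, up to isotopy. It would then preserve the core curve of the tube and the disk which that curve bounds. Cutting along the disk recovers $E_i$ and $F_i$, which cannot be exchanged because only $E_i$ is a handlebody. So $\SSS_1$ and $\SSS_2$ would be equivalent, a contradiction.

Finally, $F_i^*$ is recovered from any stabilization of $\SSS_i^*$ as the $\partial$-irreducible core of the outside. So $\SSS_1^*$ and $\SSS_2^*$ are not even stably equivalent, and the converse of Theorem \ref{thm:cancel} is false.
\end{example}

\end{document}
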